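\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\newcommand{\Mon}{\mathfrak C}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\wor}{\perp^{w}}
\newcommand{\nwor}{\not\perp^{w}}
\newcommand{\nfor}{\not\perp^{f}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title[Countable models of binary stationarily ordered theories]{Countable models of binary stationarily ordered theories: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

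\begin{abstract}
Moconja and Tanovi\'c determined when a binary, stationarily ordered theory has finitely many, $\aleph_0$ or $2^{\aleph_0}$ countable models, and classified these models by order types when they are few. We give a short, self-contained proof of both theorems. One application of the Omitting Types Theorem handles non-convex types, non-simple types and non-isolated forking extensions together, and the classification is a direct back-and-forth argument. The smallness condition in the two theorems turns out to be redundant.
\end{abstract}

\maketitle

\section*{Introduction}

Vaught's conjecture \cite{Vau} predicts that the number $I(\aleph_0,T)$ of countable models of a complete countable theory $T$ is at most $\aleph_0$ or equal to $2^{\aleph_0}$. Among theories of linearly ordered structures, it has been verified for:
\begin{itemize}
\item linear orders with unary predicates, by Rubin \cite{Rub};
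\item theories with Skolem functions, by Shelah \cite{Sh};
\item o-minimal theories, by Mayer \cite{May};
\item binary, stationarily ordered theories, by Moconja and Tanovi\'c \cite{MT}.
\end{itemize}
The last class contains the first one, as well as all binary weakly o-minimal theories. This paper gives a short proof of the last result.

Roughly, a type is stationarily ordered if its locus carries a definable linear order in which every formula has a constant truth value near each end. A theory is stationarily ordered if all types in $S_1(\emptyset)$ are. The precise definitions, including those of weak and forking non-orthogonality ($\nwor$ and $\nfor$), are in Section \ref{s prelim}. The main theorem of \cite{MT} is the following.

\begin{theorem}\label{thm1}
Let $T$ be a complete, countable, binary, stationarily ordered theory, and let $n$ be the number of $\nfor$-classes of non-isolated types in $S_1(\emptyset)$. Consider the conditions:
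\begin{enumerate}[\hspace{1em}(C1)]
\item $T$ is not small;
\item some $p\in S_1(\emptyset)$ is not convex;
\item some $p\in S_1(\emptyset)$ is not simple;
\item for some elements $a,b$, the type $\tp(a/b)$ forks over $\emptyset$ and is not isolated;
\item the non-isolated types in $S_1(\emptyset)$ fall into infinitely many $\nwor$-classes.
\end{enumerate}
Then:
\begin{enumerate}[(a)]
\item $I(\aleph_0,T)=2^{\aleph_0}$ if and only if one of the five conditions holds;
\item $I(\aleph_0,T)=\aleph_0$ if and only if all five fail and $n$ is infinite;
\item $I(\aleph_0,T)<\aleph_0$ if and only if all five fail and $n$ is finite.
\end{enumerate}
\end{theorem}

It comes with a classification of countable models. The invariant $\Inv_{\mathbf p}(M)$ below is the order type of $p(M)$ modulo forking dependence.

\begin{theorem}\label{thm2}
Let $T$ be as in Theorem \ref{thm1} and assume that (C2)--(C4) fail. Let $\mathcal F$ contain one type from each $\nfor$-class of non-isolated types in $S_1(\emptyset)$, and choose an so-pair $\mathbf p$ for each $p\in\mathcal F$. Then countable models $M$ and $N$ of $T$ are isomorphic if and only if $\Inv_{\mathbf p}(M)=\Inv_{\mathbf p}(N)$ for all $p\in\mathcal F$.
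\end{theorem}

In \cite{MT}, Theorem \ref{thm2} is stated for small theories. We do not need this assumption, and our proof also shows that (C1) can be deleted from Theorem \ref{thm1}.

The original proof develops a calculus of forking and orientation, and then a theory of shuffling relations based on Dedekind completions. It treats (C2) and (C3) by quoting the theory of asymmetric regular types \cite{MTreg}, treats (C4) by assembling pieces of prime models, and derives Theorem \ref{thm2} from the uniqueness of prime models. Its authors later simplified the part on forking and orientation, using left and right generic elements \cite{MTwom}, and obtained related results for weakly quasi-o-minimal theories that need not be binary \cite{MTI,MTII}. We know of no simplification of the remaining parts.

Our proof uses only textbook model theory. It differs from the earlier ones in three places.
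\begin{itemize}
\item The order on forking classes is defined by comparing the cuts that elements make in the locus of one fixed type. It is then a linear preorder by definition, and its other properties follow from two short arguments with automorphisms.
\item A type is convex and simple exactly when its realizations between two forking classes form a definable set. So (C2), (C3) and (C4) all say that some orbit is not definable, and a single omitting types argument covers the three cases.
\item When these conditions fail, every type that lies between given parameters is isolated. A back-and-forth argument then shows that only the first and last forking classes of a model matter. Regular types, shuffling relations, prime models and imaginaries are not needed.
\end{itemize}

Several ingredients are borrowed. The statements of Section \ref{s blocks} are essentially known \cite[Sections 3, 4 and 7]{MT}, \cite[Theorem 5]{MTwom}, and the cuts just mentioned already appear in \cite{MT}. Coding a linear order by a Morley sequence comes from \cite[Section 4]{MTreg}. Marking forking classes by a $2$-type, the argument for (C5), and the list of possible endpoint patterns come from \cite[Sections 7 and 8]{MT}. The back-and-forth is modelled on the classical one for dense orders with dense colours. No result of those papers is used without proof.

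\smallskip
Section \ref{s prelim} fixes the terminology. In Section \ref{s blocks} we order the forking classes, and in Section \ref{s intervals} we characterize convex simple types. Section \ref{s many} produces many models, and Section \ref{s proofs} completes the proofs of the two theorems.

\section{Preliminaries}\label{s prelim}

Throughout, $T$ is a complete theory with infinite models in a countable language, and $\Mon$ is its monster model. Models are small elementary submodels of $\Mon$, ``definable'' allows parameters, and ``forks'' means forks over $\emptyset$. Put $G=\Aut(\Mon)$ and let $G_B$ be the pointwise stabilizer of a small set $B$. The loci of complete types over $B$ are the orbits of $G_B$; we call them \emph{$B$-orbits}. The loci of $p,q\in S_1(\emptyset)$ are always denoted by $P,Q$. Every isomorphism between models extends to an element of $G$. We use the following standard facts (see \cite{Mar,TZ}).

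\begin{fact}\label{fact}
\begin{enumerate}[(a)]
\item A definable $G_B$-invariant set is $B$-definable; if it is non-empty, it meets every model containing $B$. In particular, a complete type is isolated if and only if its locus is definable.
\item (Omitting Types Theorem) Let $B$ be countable and let $Z_k$ ($k\in\omega$) be sets of tuples, each type-definable over $B$ and containing no non-empty $B$-definable set. Then some countable model containing $B$ has no tuple in any $Z_k$.
\item If $T$ is not small, that is, some $S_k(\emptyset)$ is uncountable, then $I(\aleph_0,T)=2^{\aleph_0}$.
\item Restrictions of a $G$-invariant global type do not fork.
\end{enumerate}
\end{fact}

The theory $T$ is \emph{binary} if the type of every tuple is determined by the types of its pairs. For $p,q\in S_1(\emptyset)$ we write $p\wor q$ if $p(x)\cup q(y)$ determines a complete type, and $p\nfor q$ if $\tp(a/b)$ forks for some $a\in P$ and $b\in Q$. The next notions are those of \cite{MT}.

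\begin{dfn}
Let $p\in S_1(\emptyset)$.
\begin{enumerate}[(a)]
\item Let $(D_p,<_p)$ be a $\emptyset$-definable linear order with $P\subseteq D_p$. Then $\mathbf p=(p,<_p)$ is an \emph{so-pair} if every formula $\phi(x)$ with parameters has a constant truth value on some non-empty initial segment of $P$, and also on some non-empty final segment. The theory $T$ is \emph{stationarily ordered} if every type in $S_1(\emptyset)$ belongs to an so-pair.
\item $p$ is \emph{convex} if $P$ is a convex subset of some $\emptyset$-definable linear order.
\item $p$ is \emph{simple} if some formula without parameters defines the relation ``$\tp(x/y)$ forks'' within $P\times P$.
\item For an so-pair $\mathbf p$ and a model $M$, $\Inv_{\mathbf p}(M)$ is the order type of $(p(M),<_p)$ modulo this relation. The quotient makes sense by Corollary \ref{cor} and Remark \ref{rmk}.
\end{enumerate}
\end{dfn}

An algebraic type in an so-pair has a single realization. It is therefore isolated, convex, simple and weakly orthogonal to every type, and it has no forking extension. Such types play no role in (C2)--(C5).

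\section{Ordering the forking classes}\label{s blocks}

In this section we arrange the non-algebraic elements of $\Mon$ into linearly ordered families of forking classes.

\smallskip\noindent{\bf Assumption.} From now on $T$ is binary and stationarily ordered, and an so-pair $(p,<_p)$ is chosen for each $p\in S_1(\emptyset)$.

\smallskip
Let $p$ be non-algebraic. Since $G$ acts transitively on $(P,<_p)$, this order has no endpoints, and by saturation its small subsets are bounded. Every bounded subset of $P$ is disjoint from one of its conjugates: if it lies strictly between $c,d\in P$, apply an automorphism sending $c$ to $d$.

\begin{lem}\label{ends}
Let $p$ be non-algebraic and $B$ small. Exactly one $B$-orbit in $P$ is unbounded above and exactly one is unbounded below; denote them by $R_p(B)$ and $L_p(B)$. They are a final and an initial segment of $P$, respectively. For $a\in P$, the type $\tp(a/B)$ forks if and only if $a\notin L_p(B)\cup R_p(B)$.
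\end{lem}
\begin{proof}
The formulas that hold on a non-empty final segment of $P$ form a complete, $G$-invariant global type. Let $R_p(B)$ be the locus of its restriction to $B$. As small sets are bounded, $R_p(B)$ contains a non-empty final segment. As $G_B$ is transitive on $R_p(B)$, it is itself a final segment, so every other orbit is bounded above. Define $L_p(B)$ dually. By Fact \ref{fact}(d), these two orbits correspond to non-forking types.

Any other $B$-orbit in $P$ lies strictly between some $c,d\in P$, so its type implies $c<_px<_pd$. This formula divides: if $g\in G$ and $gc=d$, then its conjugates under the powers of $g$ are pairwise contradictory.
\end{proof}

Note that $\tp(b)\wor p$ if and only if $R_p(b)=P$, and that $b<_pR_p(b)$ for $b\in P$.

\begin{lem}\label{sym}
Let $p,q$ be non-algebraic and $c\in P$. Then $U_c=\{y\in Q\mid c\in R_p(y)\}$ is equal to $L_q(c)$ or to $R_q(c)$.
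\end{lem}
\begin{proof}
The pairs $(y,c')$ with $y\in Q$ and $c'\in R_p(y)$ form one orbit of $G$, so $U_c$ is a non-empty $c$-orbit. Since each $R_p(y)$ is a final segment, $U_c$ increases with $c$. Hence $U_c$ meets all its conjugates, and so it is not bounded in $Q$.
\end{proof}

\begin{prop}\label{order}
\begin{enumerate}[(a)]
\item $\nwor$ is an equivalence relation on the non-algebraic types in $S_1(\emptyset)$.
\item Let $\alpha$ be one of its classes and $X_\alpha=\{a\in\Mon\mid\tp(a)\in\alpha\}$. After reversing some of the orders $<_q$ ($q\in\alpha$), there is a $G$-invariant linear preorder $\preceq$ on $X_\alpha$, with strict part $\prec$, such that for all $q\in\alpha$ and $a\in X_\alpha$:
\[L_q(a)=\{y\in Q\mid y\prec a\}\quad\text{and}\quad R_q(a)=\{y\in Q\mid a\prec y\}.\]
\end{enumerate}
\end{prop}
\begin{proof}
Fix a non-algebraic $p$, put $\alpha=\{q\in S_1(\emptyset)\mid q\nwor p\}$ and define $X_\alpha$ as in (b). Thus $b\in X_\alpha$ if and only if $R_p(b)\neq P$. The alternative in Lemma \ref{sym} is the same for all $c\in P$, so after reversing $<_q$ where necessary we have, for all $q\in\alpha$, $y\in Q$ and $c\in P$:
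\begin{equation}\label{eq}
c\in R_p(y)\iff y\in L_q(c).
\end{equation}
The order $<_p$ itself is not reversed, since for $y\in P$ the left side implies $y<_pc$.

\smallskip
{\it Claim.} If $q\in\alpha$, $b\in Q$, $a\in\Mon$ and $R_p(b)\subsetneq R_p(a)$, then $b\in R_q(a)$.

{\it Proof.} Pick $c\in R_p(a)\smallsetminus R_p(b)$ and let $y\in Q$ be arbitrary. The orbit $R_p(a)$ meets $R_p(y)$, so $gc\in R_p(y)$ for some $g\in G_a$. Also $gc\notin R_p(gb)$. By \eqref{eq}, the initial segment $L_q(gc)$ contains $y$ but not $gb$, so $y<_qgb$. Hence the $a$-orbit of $b$ is unbounded above. $\Box_{\mathrm{Claim}}$

\smallskip
(a) If $q\in\alpha$ and $a\notin X_\alpha$, then the claim applies to every $b\in Q$, so $R_q(a)=Q$ and $\tp(a)\wor q$. This proves transitivity. Reflexivity and symmetry are clear.

(b) For $a,b\in X_\alpha$ put $a\preceq b$ if $R_p(a)\supseteq R_p(b)$. Final segments are nested, so this is an invariant linear preorder. Let $q\in\alpha$ and $a\in X_\alpha$. Take any $b\in Q$, and $g\in G$ moving a point of $P\smallsetminus R_p(b)$ into $R_p(a)$; then $a\prec gb$. So $\{y\in Q\mid a\prec y\}$ is non-empty and $G_a$-invariant. By the claim it is contained in the orbit $R_q(a)$, hence equal to it.

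Applying this equality to $r=\tp(a)$ gives $\{y\in Q\mid y\prec a\}=\{y\in Q\mid a\in R_r(y)\}$. By Lemma \ref{sym} this set is $L_q(a)$ or $R_q(a)$, and it is disjoint from the latter.
\end{proof}

\noindent{\bf Notation.} We fix these orders and preorders. The letter $\alpha$ always denotes a $\nwor$-class of non-algebraic types, and elements of different sets $X_\alpha$ are incomparable. Write $a\sim b$ if $a\preceq b\preceq a$. The $\sim$-class $[a]$ is the \emph{block} of $a$. For $p\in\alpha$ and $c\prec d$ in $X_\alpha$ put
\[p(c,d)=\{x\in P\mid c\prec x\prec d\}.\]

\begin{cor}\label{cor}
\begin{enumerate}[(a)]
\item $\tp(a/b)$ forks if and only if $a\sim b$.
\item If $a\prec b$, then $\tp(a,b)$ is determined by $\tp(a)$ and $\tp(b)$.
\item The sets $p(c,d)$ are non-empty.
\item $\nfor$ is an equivalence relation on the non-algebraic types. The types realized in a block form one $\nfor$-class, which we call the \emph{colour} of the block.
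\end{enumerate}
\end{cor}
\begin{proof}
If $a,b$ lie in the same $X_\alpha$, then (a) follows from Lemma \ref{ends} and Proposition \ref{order}(b). Otherwise their types are weakly orthogonal, and both sides of (a) fail. Part (b) holds because $R_q(a)$ is an $a$-orbit. For (c), choose $c\prec x\prec d'$ with $x\in P$ and $\tp(d')=\tp(d)$, and use (b) to move $d'$ to $d$ over $c$. Finally, by (a), $p\nfor q$ means that some block meets both $P$ and $Q$. By conjugation, this happens exactly when $P$ and $Q$ meet the same blocks, which gives (d).
\end{proof}

\begin{rmk}\label{rmk}
Let $<$ be any $\emptyset$-definable linear order whose domain contains $P$. By Corollary \ref{cor}(b), either $x<y$ for all $x\prec y$ in $P$, or $y<x$ for all such pairs. For $<_p$ the first case holds.
\end{rmk}

\begin{lem}\label{elem}
Let $A$ be small. A map $h:A\to\Mon$ is elementary provided that it preserves $\prec$, the types of elements, and the types of pairs lying in one block.
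\end{lem}
\begin{proof}
Two elements that do not lie in one block are related by $\prec$ or have weakly orthogonal types. So $h$ preserves the types of all pairs, by Corollary \ref{cor}(b), and $T$ is binary.
\end{proof}

\section{Convex and simple types}\label{s intervals}

In this section we merge convexity and simplicity into one definability condition.

\begin{lem}\label{int}
For $p\in\alpha$ the following are equivalent:
\begin{enumerate}[(1)]
\item $p$ is convex and simple;
\item $p(c,d)$ is definable for some $c\prec d$ in $P$.
\end{enumerate}
If they hold, then for all $c\prec d$ in $X_\alpha$ the sets $P\cap[c]$ and $p(c,d)$ are definable, and $L_p(c)$ and $R_p(c)$ are relatively definable in $P$.
\end{lem}
\begin{proof}
(1)$\Rightarrow$(2) Let $P$ be convex in the $\emptyset$-definable order $(D,<)$, and let $\theta(x,y)$ define $\sim$ within $P\times P$. By Remark \ref{rmk} we may assume that $x\prec y$ implies $x<y$ on $P$. Then for $c\prec d$ in $P$ the formula $x\in D\land c<x<d\land\neg\theta(x,c)\land\neg\theta(x,d)$ defines $p(c,d)$.

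(2)$\Rightarrow$(1) All pairs $c\prec d$ in $P$ are conjugate, so (2) holds for all of them. If $c\prec a\prec d$ are in $P$, then
\[P\cap[a]=p(c,d)\smallsetminus\bigl(p(c,a)\cup p(a,d)\bigr)\]
is definable. Being $G_a$-invariant, it is defined by a formula $\theta(x,a)$, and $\theta(x,y)$ witnesses that $p$ is simple.

It follows that $K=\{x\in P\mid c\preceq x\preceq d\}$ is definable. Let $J=\{x\in D_p\mid c<_px<_pd\}$. Since $J\cap P\subseteq K$, the definable set $J\smallsetminus K$ is disjoint from $P$. By compactness it is disjoint from some $\emptyset$-definable $D$ with $P\subseteq D\subseteq D_p$. Thus $J\cap D\subseteq P$, and the same holds for all conjugates of $J$. Any two elements of $P$ lie in one such conjugate, so $P$ is convex in $(D,<_p)$.

For the last assertion, let $c\in X_\alpha$. The set $P\cap[c]$ is empty or of the form $\theta(\Mon,a)$. The rest of $P$ consists of the two $c$-orbits $L_p(c)$ and $R_p(c)$, which are separated by a formula, so both are relatively definable. Given $d\succ c$, choose $c'\prec c$ and $d'\succ d$ in $P$. Then $p(c,d)=p(c',d')\cap R_p(c)\cap L_p(d)$ is definable.
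\end{proof}

\section{Theories with many countable models}\label{s many}

In this section we show that each of (C2)--(C5) gives $2^{\aleph_0}$ countable models.

\begin{prop}\label{many}
If $I(\aleph_0,T)<2^{\aleph_0}$, then (C2), (C3) and (C4) all fail.
\end{prop}
\begin{proof}
Let $b\sim b'$, possibly $b=b'$, and put $p=\tp(b)$ and $r=\tp(b,b')$. By Corollary \ref{cor}(a), it suffices to show that $p$ is convex and simple and that $\tp(b'/b)$ is isolated.

Given a countable linear order $I$ without endpoints, choose by compactness realizations $(b_i,b_i')$ of $r$ ($i\in I$) with $b_i\prec b_j$ for $i<j$. Put $B=\{b_i,b_i'\mid i\in I\}$, and let $Z$ be the set of realizations $(x,x')$ of $r$ that lie in none of the blocks $[b_i]$. This condition says that $x\in L_p(b_i)\cup R_p(b_i)$ for all $i$, so $Z$ is type-definable over $B$.

If a countable model $M\supseteq B$ has no pair in $Z$, then the blocks in which $M$ realizes $r$ are exactly the $[b_i]$. In that case the isomorphism type of $M$ determines that of $I$. There are $2^{\aleph_0}$ non-isomorphic choices of $I$, so for one of them no such $M$ exists. Fix this $I$. By Fact \ref{fact}(b), $Z$ contains a non-empty set $Y$ that is definable over $B_0=\{b_i,b_i'\mid i\in I_0\}$ for some finite $I_0\subseteq I$.

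By Lemma \ref{elem}, the realizations of $r$ whose block misses $B_0$ form finitely many $B_0$-orbits, one for each cut of $I_0$. So $Y$ is a union of some of them, and each orbit in this finite union is definable. Since $I$ has no endpoints, the first and the last orbit each contain some $(b_i,b_i')\notin Z$, so they do not occur in $Y$. Hence for some $i<j$ the orbit
\[\{(x,x')\models r\mid b_i\prec x\prec b_j\}\]
is definable. Its projection to the first coordinate is $p(b_i,b_j)$, so $p$ is convex and simple by Lemma \ref{int}. Its fibre over any $e\in p(b_i,b_j)$ is $\{x'\mid(e,x')\models r\}$, a conjugate of the locus of $\tp(b'/b)$. So this type is isolated.
\end{proof}

\begin{prop}\label{orth}
If (C5) holds, then $I(\aleph_0,T)=2^{\aleph_0}$.
\end{prop}
\begin{proof}
Let $p_k$ ($k\in\omega$) be non-isolated and pairwise weakly orthogonal, and let $a_k\models p_k$. Given $J\subseteq\omega$, put $B=\{a_k\mid k\in J\}$. For $k\notin J$ the locus of $p_k$ is not definable, and by binarity it is a single $B$-orbit. By Fact \ref{fact}(b), some countable model containing $B$ omits all these $p_k$. It realizes $p_k$ exactly when $k\in J$, so different sets $J$ give non-isomorphic models.
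\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{s proofs}

\subsection{The shape of a model}

\noindent{\bf Assumption and notation.} In this subsection (C2)--(C4) fail. Thus Lemma \ref{int} applies to every non-algebraic type, and $\tp(b/a)$ is isolated whenever $a\sim b$. For a model $M$ put $M_\alpha=M\cap X_\alpha$. The \emph{blocks of $M_\alpha$} are the blocks that meet it. The first and the last of them, when they exist, are called \emph{extreme}.

\begin{lem}\label{dense}
Let $p\in\alpha$ and let $M$ be a model.
\begin{enumerate}[(a)]
\item A block of $M_\alpha$ whose colour contains $p$ meets $p(M)$.
\item If $c\prec d$ are in $M_\alpha$, then $p(c,d)$ meets $M$.
\item The class $\alpha$ is countable.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{int}, the sets $P\cap[c]$ and $p(c,d)$ are definable, so (a) and (b) follow from Fact \ref{fact}(a) and Corollary \ref{cor}. For fixed $c\prec d$ in $X_\alpha$, the sets $q(c,d)$ ($q\in\alpha$) are distinct and definable over $c,d$, which gives (c).
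\end{proof}

\begin{dfn}
The \emph{$\alpha$-shape} of $M$ records whether $M_\alpha$ has no block, one block or more than one, whether it has a first block, whether it has a last block, and the colour of each of these two that exists.
\end{dfn}

Isomorphic models have the same shapes. The converse holds for countable models.

\begin{prop}\label{bf}
Countable models $M,N$ with the same $\alpha$-shape for every $\alpha$ are isomorphic.
\end{prop}
\begin{proof}
Both models contain all algebraic elements, so by Lemma \ref{elem} it suffices to find an elementary bijection $M_\alpha\to N_\alpha$ for each $\alpha$. Choose one element of $M$ in each extreme block of $M_\alpha$. By Lemma \ref{dense}(a), we can send it to an element of $N$ of the same type in the corresponding extreme block of $N_\alpha$. The resulting map $h_0$, with at most two elements in its domain, is elementary by Lemma \ref{elem}.

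We extend $h_0$ by back-and-forth; by symmetry it suffices to go forth. Let $h\supseteq h_0$ be an elementary map from a finite $A\subseteq M_\alpha$ into $N_\alpha$. Let $b\in M_\alpha$ and $p=\tp(b)$.

\smallskip
Case 1. $A$ meets $[b]$. By Lemma \ref{elem}, the locus of $\tp(b/A)$ is the intersection of the loci of the finitely many isolated types $\tp(b/a)$ with $a\in A\cap[b]$. So $\tp(b/A)$ is isolated, and its image under $h$ is realized in $N$.

\smallskip
Case 2. $A$ misses $[b]$ and has elements on both sides of it. Choose $c\prec b\prec d$ with $c,d\in A$ as close to $b$ as possible. By Lemma \ref{elem}, the locus of $\tp(b/A)$ is the definable set $p(c,d)$, and we conclude as in Case 1.

\smallskip
Case 3. $b$ lies strictly above all of $A$, or strictly below; say above. Then $M_\alpha$ has no last block, because $A$ would meet it. So $N_\alpha$ is non-empty and has no last block, and by Lemma \ref{dense}(b) some $b'\in p(N)$ lies strictly above all of $h(A)$. By Lemma \ref{elem} we may send $b$ to $b'$.
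\end{proof}

\begin{lem}\label{extreme}
Let $p\in\alpha$.
\begin{enumerate}[(a)]
\item If $p$ is isolated, then for every model $M$ the set $M_\alpha$ is non-empty and has no extreme block.
\item If $p$ is non-isolated, then for some countable model $M$ an extreme block of $M_\alpha$ meets $P$.
\end{enumerate}
In particular, the types in $\alpha$ are all isolated or all non-isolated, and in the first case there is only one $\alpha$-shape.
\end{lem}
\begin{proof}
(a) The definable set $P$ meets $M$. For $c\in M_\alpha$, the sets $L_p(c)$ and $R_p(c)$ are definable by Lemma \ref{int}, so they meet $M$ too.

(b) Let $a\in P$. The set $P=L_p(a)\cup(P\cap[a])\cup R_p(a)$ is not definable, but its middle part is. So one of the other two parts is not definable, say the orbit $R_p(a)$. By Fact \ref{fact}(b), some countable model $M\ni a$ misses $R_p(a)$. By Lemma \ref{dense}(b), $M$ contains no $d\succ a$, so $[a]$ is the last block of $M_\alpha$.
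\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Isomorphic models clearly have the same invariants. For the converse, by Proposition \ref{bf} and Lemma \ref{extreme} it suffices to recover the $\alpha$-shape of $M$ from the invariants when $\alpha$ consists of non-isolated types. Each colour within $\alpha$ then contains exactly one $p\in\mathcal F$. By Lemma \ref{dense}(a) and Remark \ref{rmk}, $\Inv_{\mathbf p}(M)$ is the order type of the blocks of $M_\alpha$ of that colour, or its reverse. Which of the two it is depends only on $\mathbf p$.

If $M_\alpha$ has at most one block, these invariants are finite, and they show whether the block exists and what its colour is. Otherwise, by Lemma \ref{dense}(b), every colour within $\alpha$ occurs between any two blocks of $M_\alpha$. The invariants are then infinite, and the blocks of a given colour have a first (last) member exactly when $M_\alpha$ has a first (last) block and it has that colour. In both cases the $\alpha$-shape is determined. \qed

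\subsection{Proof of Theorem \ref{thm1}}
If one of (C1)--(C5) holds, then $I(\aleph_0,T)=2^{\aleph_0}$ by Fact \ref{fact}(c) and Propositions \ref{many} and \ref{orth}. It remains to show that if (C2)--(C5) fail, then $I(\aleph_0,T)$ is at most $\aleph_0$, and is finite exactly when $n$ is finite.

Let $\alpha_1,\dots,\alpha_w$ be the finitely many $\nwor$-classes of non-isolated types, and let $n_i$ be the number of colours within $\alpha_i$. Then $n=n_1+\dots+n_w$, and $n_i\leq\aleph_0$ by Lemma \ref{dense}(c). There is one $\alpha_i$-shape with no block, there are at most $n_i$ with one block, and at most $(n_i+1)^2$ with more than one. By Proposition \ref{bf} and Lemma \ref{extreme},
\[I(\aleph_0,T)\leq\prod_{i=1}^{w}\bigl(1+n_i+(n_i+1)^2\bigr).\]
So $I(\aleph_0,T)\leq\aleph_0$, and it is finite if $n$ is finite. On the other hand, a model has at most $2w$ extreme blocks, and by Lemma \ref{extreme}(b) each of the $n$ colours occurs on an extreme block of some countable model. Hence $n\leq 2w\cdot I(\aleph_0,T)$, and $I(\aleph_0,T)$ is infinite if $n$ is infinite. \qed

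\smallskip
The failure of (C1) was not used in the second part of the proof, so (C1) implies that one of (C2)--(C5) holds.

\end{document}
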